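\documentclass{article}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\All}{\textsf{All}}
\newcommand{\None}{\textsf{None}}
\newcommand{\LIM}{\mathsf{LIM}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\begin{document}

\title{The Ramsey club property and the size of the continuum\thanks{\textit{Keywords:} square-bracket operations, walks on ordinals, side conditions, Continuum Hypothesis, Martin's Axiom. \textit{AMS Classification:} 03E05, 03E35, 03E50.}}
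\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A square-bracket operation has the \emph{Ramsey club property} if each club of $\omega_1$ contains all of its values on some uncountable set. Guzm\'an and Todorcevic proved that under \textsf{PFA} all square-bracket operations have this property, and that consistently none does. We determine the possible values of the continuum under each of these two statements. Both contradict \textsf{CH}, and each can be forced, without large cardinals, together with any other value of uncountable cofinality. We also show that the second statement is consistent with Martin's Axiom, and that under $\Diamond^+$ each of the three classes of operations has members with and without the property. This answers several questions of Guzm\'an and Todorcevic.
\end{abstract}

\section{Introduction}

Ramsey's theorem has no analogue at $\omega_1$: Todorcevic \cite{Pairs} colored the pairs of countable ordinals with $\omega_1$ colors so that no uncountable set omits a color. Behind this coloring are the \emph{square-bracket operations} of \cite[Chapter 5]{Walks}. They come in three classes, induced by \textsf{C}-sequences, by sequences of reals and by special Aronszajn trees (see Section \ref{operations}), and they share the following feature.

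\begin{theorem}[Todorcevic \cite{Walks}]
The set of values that a square-bracket operation takes on an uncountable set contains a club.
\end{theorem}

One may ask whether this is the only restriction on the set of values.

\begin{definition}[\cite{GT}]
A club $C\subseteq\omega_1$ is \emph{Ramsey} for an operation $[\cdot\cdot]$ if there is an uncountable $W$ such that $[\alpha\beta]\in C$ for all $\alpha<\beta$ in $W$. The operation has the \emph{Ramsey club property} if all clubs are Ramsey for it.
\end{definition}

We write \All\ for the statement that every square-bracket operation has the Ramsey club property, and \None\ for the statement that none has it. In response to a question of Woodin, Todorcevic derived the property from \textsf{PFA} for the operations induced by trees \cite[Lemma 5.4.4]{Walks}. The results closest to ours are the following.

\begin{theorem}[Guzm\'an and Todorcevic \cite{GT}]\label{GT}
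\textsf{PFA} implies \All. On the other hand, \None\ is consistent with an arbitrarily large continuum.
\end{theorem}

They also showed that the restriction of \None\ to \textsf{C}-sequences is consistent with \textsf{MA}, and that its restriction to what they call Aronszajn operations is consistent with $\Diamond$. They asked the following questions, singling out the second as the most interesting.

\begin{enumerate}
\item Can \All\ be forced without large cardinals? Can it hold with an arbitrarily large continuum?
\item Is \All\ consistent with \textsf{CH}?
\item Does the P-ideal Dichotomy imply \All?
\item Is \None\ consistent with \textsf{MA}? Is $\Diamond$ consistent with the failure of the property for all operations induced by reals?
\end{enumerate}

We answer all of these. Our main result removes both the large cardinal and the equality $\mathfrak c=\omega_2$ that come with \textsf{PFA}.

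\begin{theorem}\label{main}
Assume \textsf{CH} and let $2^{\omega_1}\le\kappa=\kappa^\omega$. There is a proper $\omega_2$-c.c. forcing which forces that $\mathfrak c=\kappa$ and that every square-bracket operation has the Ramsey club property. Moreover, the witnessing sets $W$ can be taken stationary.
\end{theorem}

The cardinal $\kappa$ may be singular. Taking $\kappa=\aleph_{\omega_1}$ over a model of \textsf{GCH} shows that \All\ is even consistent with $2^\omega<2^{\omega_1}$. The one value that is left out, $\mathfrak c=\omega_1$, is impossible, and it is impossible for \None\ as well.

\begin{theorem}\label{CH}
If $\mathfrak b=\omega_1$, then \All\ fails. If \textsf{CH} holds, then \None\ fails.
\end{theorem}

Since the P-ideal Dichotomy is consistent with \textsf{CH} relative to a supercompact cardinal \cite{PID}, it does not imply \All. We also obtain the exact range of the continuum for both halves of Theorem \ref{GT}.

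\begin{corollary}\label{range}
Assume \textsf{GCH}. The following are equivalent for a cardinal $\kappa$:
\begin{enumerate}
\item $\kappa\ge\omega_2$ and $\kappa$ has uncountable cofinality.
\item Some cardinal preserving forcing extension satisfies \All\ and $\mathfrak c=\kappa$.
\item Some cardinal preserving forcing extension satisfies \None\ and $\mathfrak c=\kappa$.
\end{enumerate}
\end{corollary}

\begin{theorem}\label{MA}
\None\ is consistent with \textsf{MA} and $\mathfrak c=\omega_2$.
\end{theorem}

It is also asked in \cite{GT} whether two operations of the same class can behave differently. They do in the constructible universe.

\begin{theorem}\label{diamond}
Under $\Diamond^+$, each of the three classes contains an operation with the Ramsey club property and an operation without it.
\end{theorem}

Sections \ref{notation} to \ref{operations} contain the background and put the three classes in a common form. In Sections \ref{with} and \ref{without} we construct operations with and without the property, proving Theorems \ref{CH} and \ref{diamond}. Section \ref{secMA} deals with Martin's Axiom. Theorem \ref{main} is proved in Sections \ref{configurations} and \ref{forcing}, which can be read directly after Section \ref{operations}. We close with some questions.

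\section{Notation}\label{notation}

$\LIM$ is the set of nonzero countable limit ordinals. An ordinal $\alpha$ is \emph{above} a set $X$ if $X\subseteq\alpha$. If $x,y$ are functions whose domains are ordinals, $\triangle(x,y)$ is the length of their longest common initial segment. We read $\exists^{\omega_1}$ as ``for uncountably many''. The bounding and dominating numbers are $\mathfrak b$ and $\mathfrak d$.

A \emph{model} is a countable elementary submodel of $\mathsf H(\theta)$, for a large regular $\theta$. Its \emph{height} is $\delta_M=M\cap\omega_1$, and its \emph{trace} is $\overline M=M\cap\mathsf H(\omega_2)$. Heights of traces are defined in the same way. Recall that $\delta_M$ lies in every club of $M$, and that a subset of $\omega_1$ in $M$ which contains $\delta_M$ is stationary.

\section{Preliminaries on walks on ordinals}

We refer to \cite{Walks} for the facts in this section. A \textsf{C}\emph{-sequence} assigns to each $\alpha\in\LIM$ a cofinal set $C_\alpha\subseteq\alpha$ of type $\omega$, with increasing enumeration $C_\alpha(n)$, and has $C_{\alpha+1}=\{\alpha\}$. For $\alpha\le\beta$, the walk $\beta=\beta_0>\dots>\beta_n=\alpha$ is given by $\beta_{i+1}=\min(C_{\beta_i}\setminus\alpha)$. Put
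\begin{gather*}
\Tr(\alpha,\beta)=\{\beta_i\mid i\le n\},\qquad
\rho_0(\alpha,\beta)=\langle|C_{\beta_i}\cap\alpha|\rangle_{i<n},\\
\lambda(\alpha,\beta)=\max\Bigl(\{0\}\cup\bigcup_{i<n}(C_{\beta_i}\cap\alpha)\Bigr).
\end{gather*}
Let $\rho_{0\beta}$ be the function $\alpha\mapsto\rho_0(\alpha,\beta)$ on $\beta$. It is injective, and $\{\rho_{0\beta}\res\eta\mid\beta\ge\eta\}$ is countable for each $\eta<\omega_1$.

\begin{proposition}\label{walks}
Let $0<\alpha\le\gamma\le\beta<\omega_1$. Then $\lambda(\gamma,\beta)<\gamma$, and $\gamma\in\Tr(\alpha,\beta)$ if and only if $\lambda(\gamma,\beta)<\alpha$. In that case
\[
\Tr(\alpha,\beta)=\Tr(\gamma,\beta)\cup\Tr(\alpha,\gamma)\quad\text{and}\quad
\rho_0(\alpha,\beta)=\rho_0(\gamma,\beta)^\frown\rho_0(\alpha,\gamma).
\]
\end{proposition}

We code $s\in\omega^{<\omega}$ by the integer $\#s=\bigl(\prod_{i<|s|}p_i^{s(i)+1}\bigr)-1$, where $p_i$ is the $i$-th prime. This coding is injective and $\#\emptyset=0$.

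\section{Preliminaries on forcing}

A forcing is $\omega$\emph{-proper} if for every $\in$-chain $\langle M_n\mid n\in\omega\rangle$ of models containing it, each condition in $M_0$ has an extension that is generic for all the $M_n$. Both c.c.c. and $\sigma$-closed forcings are $\omega$-proper.

\begin{theorem}[Shelah; see \cite{Shelah,Abraham}]\label{iteration}
A countable support iteration of $\omega$-proper forcings is $\omega$-proper, and so is its quotient over any intermediate stage. If \textsf{CH} holds, the length is $\omega_2$ and the iterands have size at most $\omega_1$, then the iteration is $\omega_2$-c.c. and \textsf{CH} holds at the intermediate stages.
\end{theorem}

For Theorem \ref{main} we use symmetric systems. They originate in \cite{Note} and were turned into a tool for iterated forcing by Asper\'o and Mota \cite{AM}.

\begin{definition}
Let $\cX$ be a set of traces. A finite $\cN\subseteq\cX$ is $\cX$\emph{-symmetric} if the following hold for all $K,N,N'\in\cN$:
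\begin{enumerate}
\item[(S1)] If $\delta_N=\delta_{N'}$, there is an isomorphism $\Psi_{N,N'}$ from $(N,\in,\cX\cap N)$ to $(N',\in,\cX\cap N')$, and it is the identity on $N\cap N'$.
\item[(S2)] If $\delta_K<\delta_N$, then $K$ belongs to a member of $\cN$ of height $\delta_N$.
\item[(S3)] If $K\in N$ and $\delta_N=\delta_{N'}$, then $\Psi_{N,N'}(K)\in\cN$.
\end{enumerate}
\end{definition}

An $\in$-isomorphism between traces is unique. It fixes countable ordinals and sends each countable set to its pointwise image. The next lemma is from \cite[Section 2]{AM}. We include the proof because we do not require elementarity with respect to $\cX$.

\begin{lemma}\label{symmetric}
Let $\cN,\cM$ be $\cX$-symmetric, $N\in\cN$ and $\cN\cap N\subseteq\cM\subseteq N$. Then
\[
\cN\oplus_N\cM=\cN\cup\{\Psi_{N,N'}(K)\mid K\in\cM,\ N'\in\cN,\ \delta_{N'}=\delta_N\}
\]
is $\cX$-symmetric. Its heights below $\delta_N$ are exactly those of $\cM$.
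\end{lemma}

\begin{proof}
Call this set $\cL$. Let $N_0=N,N_1,\dots$ be the members of $\cN$ of height $\delta=\delta_N$. Put $\Psi_{ij}=\Psi_{N_i,N_j}$ and $\cM_i=\Psi_{0i}[\cM]$. Each $\cM_i$ is $\cX$-symmetric, and $\Psi_{ij}[\cM_i]=\cM_j$. By (S2) and (S3) for $\cN$, the members of $\cL$ of height less than $\delta$ are those of $\bigcup_i\cM_i$. This gives (S2) for $\cL$ and the statement about heights. Since $\Psi_{ij}$ fixes $N_i\cap N_j$, we also have $\cL\cap N_i=\cM_i$.

If $K\in\cM_i$ and $K'\in\cM_j$ have the same height, then $\Psi_{ij}\res K$ followed by $\Psi_{\Psi_{ij}(K),K'}$ is an isomorphism from $K$ to $K'$. Both maps fix $K\cap K'$ and send members of $\cL$ to members of $\cL$. This gives (S1), and (S3) for pairs of height at most $\delta$.

It remains to treat $L,L'\in\cN$ of the same height greater than $\delta$, and $K\in\cM_i\cap L$. Take $L''\in\cN$ of that height with $N_i\in L''$. As $\Psi_{L'',L}$ fixes $K$, we get $K\in N_j\in L$ for $N_j=\Psi_{L'',L}(N_i)$. Let $N_k=\Psi_{L,L'}(N_j)$. Then $\Psi_{L,L'}(K)=\Psi_{jk}(K)\in\cL$.
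\end{proof}

\section{The square-bracket operations}\label{operations}

We follow the conventions of \cite{GT}. Each operation can be written as
\[
[\alpha\beta]=\min\bigl(F_\beta(\triangle(x_\alpha,x_\beta))\setminus\alpha\bigr)\qquad(\alpha<\beta<\omega_1),
\]
where $x_\beta$ and $F_\beta$ are functions with the same domain, and each $F_\beta(\nu)$ is a finite set with maximum $\beta$. The three kinds are as follows.

\medskip\noindent\textbf{Walk kind.} For a \textsf{C}-sequence $\mathcal C$, the operation $[\cdot\cdot]_{\mathcal C}$ is given by $x_\beta(\nu)=\#\rho_0(\nu,\beta)$ and $F_\beta(\nu)=\Tr(\nu,\beta)$, for $\nu<\beta$. Note that $[\alpha\beta]_{\mathcal C}\in\Tr(\alpha,\beta)$.

\medskip\noindent\textbf{Real kind.} Let $\mathcal R=\langle r_\beta\mid\beta<\omega_1\rangle$ be a sequence of distinct elements of $2^\omega$. Let $e$ be a \emph{nice sequence}, that is, a sequence of injections $e_\beta:\beta+1\to\omega$ with $e_\beta(\beta)=0$. The operation $[\cdot\cdot]_{\mathcal R,e}$ is given by $x_\beta=r_\beta$ and $F_\beta(\nu)=\{\xi\le\beta\mid e_\beta(\xi)\le\nu\}$, for $\nu<\omega$.

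\medskip\noindent\textbf{Tree kind.} Let $T$ be a rooted Aronszajn tree which is Hausdorff (nodes of limit height are determined by their predecessors), and let $a:T\to\omega$ be a specialization (it is injective on chains). For nodes of heights $|s|<|t|$, $[st]_{T,a}$ is the least $z\le t$ with $|z|\ge|s|$ such that $z=t$ or $a(z)\le a(s\wedge t)$. Here a club is Ramsey if it contains the heights of all the values on an uncountable subset of $T$.

Choose nodes $t_\beta$ of height $\beta$, and write $[\alpha\beta]$ for the height of $[t_\alpha t_\beta]_{T,a}$. Then a club is Ramsey if and only if it is Ramsey for this operation on $\omega_1$ for some choice of nodes. To get the form above, fix $h:T\to\omega$ injective on chains and on levels, and for $\nu<\beta$ put
\[
x_\beta(\nu)=h(t_\beta\res(\nu+1)),\qquad
F_\beta(\nu)=\{\beta\}\cup\{\xi\le\beta\mid a(t_\beta\res\xi)\le a(t_\beta\res\nu)\}.
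\]

For the walk and tree kinds, $x_\beta:\beta\to\omega$ is injective, the set $\{x_\beta\res\eta\mid\beta\ge\eta\}$ is countable for each $\eta$, and $[\alpha\beta]=\alpha$ whenever $x_\alpha\subseteq x_\beta$. For $\varepsilon\in\LIM$ we put
\[
\ell(\varepsilon)=\omega\ \text{ for the real kind},\qquad \ell(\varepsilon)=\varepsilon\ \text{ for the other two}.
\]
The following lemma isolates the basic argument of \cite[Chapter 5]{Walks}.

\begin{lemma}\label{kernel}
Let $W\subseteq\omega_1$ be uncountable, and let $\Sigma_\beta$ be the set of $\nu\in\mathsf{dom}(x_\beta)$ such that $\triangle(x_\alpha,x_\beta)=\nu$ for uncountably many $\alpha\in W$. There is a club $E\subseteq\LIM$ such that for all $\varepsilon\in E$ and $\beta\in W\setminus\varepsilon$:
\begin{enumerate}
\item $\Sigma_\beta\cap\ell(\varepsilon)$ is cofinal in $\ell(\varepsilon)$.
\item If $\nu\in\Sigma_\beta\cap\ell(\varepsilon)$, then $\min(F_\beta(\nu)\setminus\varepsilon)=[\alpha\beta]$ for some $\alpha\in W\cap\varepsilon$.
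\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be a club of heights of models containing $W$ and $\langle x_\alpha\rangle_{\alpha<\omega_1}$, and let $\varepsilon=\delta_M$ for such an $M$. For $\eta<\ell(\varepsilon)$ we have $x_\beta\res\eta\in M$. So $W'=\{\alpha\in W\mid x_\beta\res\eta\subseteq x_\alpha\}$ is in $M$, and it is uncountable because it contains $\beta$.

There are two incomparable functions, each an initial segment of $x_\alpha$ for uncountably many $\alpha\in W'$. For the real kind this holds because the reals are distinct. For the other kinds there are such initial segments of every countable length, and they cannot form a chain since they are injections into $\omega$. Take the two functions in $M$. One of them, $z$, is not an initial segment of $x_\beta$, and then $\triangle(z,x_\beta)\in\Sigma_\beta\cap[\eta,\ell(\varepsilon))$.

For the second point, the uncountable set $\{\alpha\in W\mid\triangle(x_\alpha,x_\beta)=\nu\}$ is in $M$. Choose in it $\alpha<\varepsilon$ above $F_\beta(\nu)\cap\varepsilon$.
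\end{proof}

\section{Finding operations with the Ramsey club property}\label{with}

It is shown in \cite{GT} that any single club $C$ is Ramsey for a suitable nice sequence, which enumerates $\max(C\cap\xi)$ before $\xi$ for $\xi\notin C$. Under \textsf{CH} we can let different $\beta$ do this for different clubs.

\begin{theorem}\label{CHpositive}
Assume \textsf{CH}. For every $\mathcal R$ there is a nice sequence $e$ such that $[\cdot\cdot]_{\mathcal R,e}$ has the Ramsey club property.
\end{theorem}

\begin{proof}
Fix an uncountable $S\subseteq\omega_1\setminus\{0\}$ on which $r_\beta(0)$ is constant. Given a countable closed $K\subseteq\omega_1$ with $0\in K$, write $\xi^-=\max(K\cap\xi)$ for $\xi\notin K$. Consider the pairs $(K,Y)$ where $K$ is such a set, $Y\subseteq\max K$, and $Y\cap(\xi^-,\xi]$ is finite for all $\xi\notin K$. By \textsf{CH}, we can assign to each $\beta\in S$ a pair with $\max K<\beta$ so that every pair is used.

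If $(K,Y)$ is assigned to $\beta$, choose an injection $e_\beta$ with $e_\beta(\beta)=0$ and $e_\beta(\max K)=1$, such that for $\xi\in\beta\setminus K$,
\[
e_\beta(\xi)>e_\beta(\xi^-)\quad\text{and}\quad e_\beta(\xi)>\triangle(r_\alpha,r_\beta)\text{ for all }\alpha\in Y\cap(\xi^-,\xi].
\]
To do so, send the rest of $K$ to positive even numbers and $\beta\setminus K$ to large enough odd numbers. For $\beta\notin S$, the choice of $e_\beta$ does not matter.

We claim that $\xi=[\alpha\beta]$ is in $K$ whenever $\alpha\in Y\cap S$. Since $\triangle(r_\alpha,r_\beta)\ge1$, we have $\xi\le\max K$. Suppose $\xi\notin K$. If $\alpha\le\xi^-$, the first inequality contradicts the minimality of $\xi$. Otherwise, the second one contradicts $e_\beta(\xi)\le\triangle(r_\alpha,r_\beta)$.

Given a club $C$, choose $\beta_i\in S$ for $i<\omega_1$ recursively. Take $\gamma\in C$ above $Y=\{\beta_j\mid j<i\}$, and let $\beta_i$ be an ordinal to which $(\{0\}\cup(C\cap(\gamma+1)),Y)$ is assigned. This is one of our pairs, since any two points of $Y$ are separated by a point of $C$. By the claim, $[\beta_j\beta_i]\in C$ for all $j<i$.
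\end{proof}

By the result of \cite{GT} on $\Diamond$, the other two classes require a hypothesis beyond \textsf{CH}.

\begin{theorem}\label{thin}
Suppose the club filter has a base $\mathcal D$ of clubs such that $|\{D\cap\delta\mid D\in\mathcal D\}|<\mathfrak b$ for every $\delta<\omega_1$. There is a \textsf{C}-sequence such that for every club $C$ there is a stationary $W$ with $\Tr(\alpha,\beta)\subseteq C$ for all $\alpha<\beta$ in $W$. Consequently, each of the three classes contains an operation with the Ramsey club property.
\end{theorem}

\begin{proof}
We define $C_\xi$ by recursion, so that for all $D\in\mathcal D$ and $\xi>0$ there is $\eta<\xi$ such that
\[
\Tr(\alpha,\xi)\subseteq D\quad\text{for all }\alpha\in D\cap(\eta,\xi].
\]
Let $g_D(\xi)$ be the least such $\eta$. At a successor, its predecessor serves as $\eta$.

Let $\delta$ be a limit. Since $g_D\res\delta$ depends only on $D\cap\delta$, there are fewer than $\mathfrak b$ such functions. Bound, modulo finite, the maps sending a limit $\xi<\delta$ to the least $n$ with $g_D(\xi)\le C_\xi(n)$. This gives a regressive $g$ on $\delta\setminus\{0\}$ such that, for each $D$, $g_D(\xi)\le g(\xi)$ for all but finitely many $\xi<\delta$.

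Fix an increasing sequence $\langle\delta_k\rangle$ converging to $\delta$. Let $C_\delta$ consist of $\delta_0$ and, for each $k$, the finitely many iterates $\delta_{k+1},g(\delta_{k+1}),g(g(\delta_{k+1})),\dots$ that exceed $\delta_k$. Then $g(C_\delta(n+1))\le C_\delta(n)$ for all $n$. If $\delta\notin D$, any bound for $D\cap\delta$ below $\delta$ serves as $\eta$. If $\delta\in D$, then for all large $n$ and all $\alpha\in D\cap(C_\delta(n),C_\delta(n+1)]$,
\[
\Tr(\alpha,\delta)=\{\delta\}\cup\Tr(\alpha,C_\delta(n+1))\subseteq D.
\]
This completes the recursion. Given $C$, take $D\in\mathcal D$ contained in $C$ and a stationary $W$ on which $g_D$ is constant. Then $W$ is as required, and so $[\cdot\cdot]_{\mathcal C}$ has the property.

For the other classes, put $e_\beta(\xi)=\#\rho_0(\xi,\beta)$ for $\xi\le\beta$. This is a nice sequence.

\begin{claim}
If $0<\alpha\le\xi\le\beta$ and $\xi\notin\Tr(\alpha,\beta)$, then $e_\beta(\zeta)<e_\beta(\xi)$ for some $\zeta\in[\alpha,\xi)$.
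\end{claim}

Let $\gamma>\xi>\zeta$ where $\gamma,\zeta$ are consecutive points of $\Tr(\alpha,\beta)$, and let $s=\rho_0(\gamma,\beta)$. By Proposition \ref{walks}, $\rho_0(\zeta,\beta)=s^\frown j$ and $\rho_0(\xi,\beta)$ extends $s^\frown k$ for some $j<k$. This proves the claim.

It follows that $[\alpha\beta]_{\mathcal R,e}\in\Tr(\alpha,\beta)$ for any $\mathcal R$ and $\alpha>0$. Finally, let $T=\{e_\beta\res(0,\xi]\mid\xi\le\beta<\omega_1\}$, ordered by extension. The node $e_\beta\res(0,\xi]$ has height $\xi$, and the levels are countable. The tree is specialized by $a(\emptyset)=0$ and $a(t)=t(|t|)+1$ for $t\ne\emptyset$. It is Hausdorff because, for a limit $\xi$ and all large $n$, $\rho_0(C_\xi(n),\beta)=\rho_0(\xi,\beta)^\frown n$. With $t_\beta=e_\beta\res(0,\beta]$, the claim again gives $[\alpha\beta]\in\Tr(\alpha,\beta)$.
\end{proof}

\begin{corollary}\label{plus}
The conclusion of Theorem \ref{thin} follows from $\Diamond^+$. It also holds in every c.c.c. extension of a model of \textsf{CH} in which $\mathfrak b>\omega_1$.
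\end{corollary}

\begin{proof}
$\Diamond^+$ provides countable sets $\mathcal A_\gamma$ such that for each club $C$ there is a club $D$ with $C\cap\gamma,D\cap\gamma\in\mathcal A_\gamma$ for all $\gamma\in D$. Take the clubs $C\cap D$ as a base. A nonempty set $C\cap D\cap\delta$ with supremum $\gamma$ is the intersection of two members of $\mathcal A_\gamma$, possibly with $\gamma$ added. So there are countably many such sets for each $\delta$. In the second case, take the ground model clubs.
\end{proof}

A comparable use of $\Diamond^+$, for uniformization on trees, appears in \cite{Soukup}.

\section{Finding operations without the Ramsey club property}\label{without}

\begin{theorem}\label{bounding}
Assume $\mathfrak b=\omega_1$. For every $\mathcal R$ there is a nice sequence $e$ such that $\LIM$ is not Ramsey for $[\cdot\cdot]_{\mathcal R,e}$.
\end{theorem}

\begin{proof}
Let $\langle f_\beta\mid\beta<\omega_1\rangle$ be an unbounded $<^*$-increasing sequence of strictly increasing functions. Using any \textsf{C}-sequence, let $b_\beta(\xi)=\#\rho_0(\xi,\beta)$ for $\xi\le\beta$. Define a nice sequence by
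\[
e_\beta(\xi)=
\begin{cases}
2f_\beta(b_\beta(\xi+1))+1&\text{if }\xi\in\LIM\cap\beta,\\
2b_\beta(\xi)&\text{otherwise.}
\end{cases}
\]

Let $W$ be uncountable, and take $E$ and $\Sigma_\beta$ from Lemma \ref{kernel}. Choose $\delta\in E$ with $E\cap\delta$ infinite, and an uncountable $W'\subseteq W\setminus\delta$ on which $b_\beta\res\delta$ is a fixed function $b$. Consider the tree of those $s\in2^{<\omega}$ that are extended by $r_\alpha$ for uncountably many $\alpha\in W$. For $\beta\in W'$, the real $r_\beta$ is a branch of this tree, and $\min(\Sigma_\beta\setminus n)$ is the length of the first splitting node extending $r_\beta\res n$. Hence there is $g\in\omega^\omega$ with $\min(\Sigma_\beta\setminus n)\le g(n)$ for all $n$ and all $\beta\in W'$.

The family $\{f_\beta\mid\beta\in W'\}$ is unbounded and consists of increasing functions, so it is unbounded on the infinite set $\{b(\varepsilon+1)\mid\varepsilon\in E\cap\delta\}$. Find $\beta\in W'$ and $\varepsilon\in E\cap\delta$ with $f_\beta(m)>g(2m)$, where $m=b(\varepsilon+1)$. For $\nu=\min(\Sigma_\beta\setminus2m)$ we get
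\[
e_\beta(\varepsilon+1)=2m\le\nu<e_\beta(\varepsilon).
\]
Thus $\min(F_\beta(\nu)\setminus\varepsilon)=\varepsilon+1$, and this is a value on $W$.
\end{proof}

Theorem \ref{CH} follows from Theorems \ref{CHpositive} and \ref{bounding}. A similar idea shows that \textsf{CH} already refutes the conclusion of \cite[Lemma 5.4.4]{Walks}, on every tree.

\begin{proposition}\label{trees}
Assume $\mathfrak d=\omega_1$. Every Hausdorff special Aronszajn tree $T$ has a specialization $a$ such that $\LIM$ is not Ramsey for $[\cdot\cdot]_{T,a}$.
\end{proposition}

\begin{proof}
Fix a specialization $b$ and a dominating $<^*$-increasing sequence $\langle f_\gamma\mid\gamma<\omega_1\rangle$. The following map is injective on chains:
\[
a(t)=
\begin{cases}
3\cdot2^{b(t)}3^{f_\gamma(b(t))}+2&\text{if }|t|=\gamma\in\LIM,\\
3b(t\res\gamma)+1&\text{if }|t|=\gamma+1\text{ and }\gamma\in\LIM,\\
3b(t)&\text{otherwise.}
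\end{cases}
\]
Given nodes $t_\beta$ and an uncountable $W$, apply Lemma \ref{kernel} and let $\varepsilon=\min E$. Take an uncountable $W'\subseteq W\setminus\varepsilon$ on which $t_\beta\res\varepsilon$ is constant. The infinite set $Z=\{a(t_\beta\res\nu)\mid\nu\in\Sigma_\beta\cap\varepsilon\}$ is the same for all $\beta\in W'$. Let $g(m)=\min(Z\setminus(3m+1))$.

For some $m_0$, infinitely many $\gamma\in E$ satisfy $f_\gamma(m)>g(m)$ for all $m\ge m_0$. Take $\beta\in W'$ above infinitely many of them. For one such $\gamma<\beta$ we have $m=b(t_\beta\res\gamma)\ge m_0$. Choose $\nu\in\Sigma_\beta\cap\varepsilon$ with $a(t_\beta\res\nu)=g(m)$. Then
\[
a(t_\beta\res(\gamma+1))\le a(t_\beta\res\nu)<a(t_\beta\res\gamma),
\]
so $\gamma+1=\min(F_\beta(\nu)\setminus\gamma)$ is a value on $W$.
\end{proof}

The next notion reduces the failure of a club to be Ramsey to a form of club guessing.

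\begin{definition}
Fix an operation and a club $C$. A set $O\subseteq\LIM$ of type $\omega$ is an \emph{obstruction} for $C$ if for every $\beta>\sup O$ (and, for trees, every choice of $t_\beta$) there is $\varepsilon\in O$ with the following property: for all sufficiently large $\nu<\ell(\varepsilon)$, there is $\varepsilon^*\in O\setminus\varepsilon$ such that $\min(F_\beta(\nu)\setminus\varepsilon^*)\notin C$.
\end{definition}

This is absolute between transitive models of \textsf{ZFC} with the same $\omega_1$.

\begin{lemma}\label{obstruction}
\begin{enumerate}
\item If every club contains an obstruction for $C$, then $C$ is not Ramsey.
\item For the walk kind, let $\varepsilon_0<\varepsilon_0^*<\varepsilon_1<\varepsilon_1^*<\cdots$ be limit ordinals with supremum $\delta$. If $\min(\Tr(\varepsilon_k,\delta)\setminus\varepsilon_k^*)\notin C$ for all $k$, then they form an obstruction for $C$.
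\end{enumerate}
\end{lemma}

\begin{proof}
Given an uncountable $W$, take an obstruction $O$ inside the club of Lemma \ref{kernel}, and $\beta\in W$ larger than $\sup O$. The two points of that lemma produce a value on $W$ outside $C$.

For the second statement, let $\beta>\delta$ and choose $k$ with $\lambda(\delta,\beta)<\varepsilon_k$. If $\lambda(\varepsilon_k,\beta)<\nu<\varepsilon_k$, the walk from $\beta$ to $\nu$ passes through $\delta$ and $\varepsilon_k$. Hence $\min(\Tr(\nu,\beta)\setminus\varepsilon_k^*)=\min(\Tr(\varepsilon_k,\delta)\setminus\varepsilon_k^*)$.
\end{proof}

\begin{proposition}\label{guess}
$\Diamond$ implies that some $[\cdot\cdot]_{\mathcal C}$ fails to have the Ramsey club property.
\end{proposition}

\begin{proof}
By $\Diamond$, fix cofinal sets $L_\delta\subseteq\delta$ of type $\omega$, for $\delta\in\LIM$, such that every club contains one of them. Let $C$ be the club of nonzero multiples of $\omega^2$. For $\gamma\in C$, choose the sets $C_{\gamma+\omega n}$ $(1\le n<\omega)$ so that every ordinal below $\gamma$ is the minimum of one of them.

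Suppose $L_\delta=\{\varepsilon_0<\varepsilon_0^*<\varepsilon_1<\cdots\}$ is contained in $C$. Pick limit ordinals $\xi_k\in(\varepsilon_k^*,\varepsilon_k^*+\omega^2)$ with $\min C_{\xi_k}=\varepsilon_k$, and put $C_\delta=\{\xi_k\mid k\in\omega\}$. Define the rest of $\mathcal C$ arbitrarily. For such a $\delta$ we have $\Tr(\varepsilon_k,\delta)=\{\delta,\xi_k,\varepsilon_k\}$ and $\xi_k\notin C$. By Lemma \ref{obstruction}, every $L_\delta\subseteq C$ is an obstruction, and $C$ is not Ramsey.
\end{proof}

Theorem \ref{diamond} follows from Corollary \ref{plus}, Theorem \ref{bounding} and Propositions \ref{trees} and \ref{guess}.

\section{Square-bracket operations and MA}\label{secMA}

Let $\mathbb{SC}$ be the $\sigma$-closed forcing of countable closed subsets of $\omega_1$, ordered by end-extension. It is used in \cite{GT}, together with a chain of models of length $\omega^2$, to destroy the Ramsey club property. We follow that construction. The new point is that a dominating real allows us to handle every operation and to produce obstructions, which later forcing can preserve.

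\begin{proposition}\label{SC}
Let $V_0\subseteq V$ be an inner model of \textsf{ZFC} with the same $\omega_1$, and suppose $d\in\omega^\omega$ eventually dominates every member of $\omega^\omega\cap V_0$. For every operation in $V_0$, $\mathbb{SC}$ forces that every club contains an obstruction for the generic club.
\end{proposition}

\begin{proof}
Let $p\in\mathbb{SC}$ and let $\dot E$ be a name for a club. Take a continuous $\in$-chain of models $\langle M_j\mid j<\omega^2\rangle$ with $p,\dot E\in M_0$. Let $\xi_k$ be the height of $M_{\omega(k+1)}$, let $\delta=\sup_k\xi_k$, and fix a bijection $b:\delta\to\omega$ in $V_0$. Choose $\omega k<j_k<j_k^*<\omega(k+1)$ so that the heights $\varepsilon_k,\varepsilon_k^*$ of $M_{j_k},M_{j_k^*}$ satisfy the following:
\begin{enumerate}
\item For the walk kind, $\varepsilon_k>\lambda(\xi_k,\delta)$ and $\varepsilon_k^*$ is above $\Tr(\varepsilon_k,\delta)\cap\xi_k$.
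\item For the other kinds, $\varepsilon_k$ is above the finite set $\{\xi<\xi_k\mid b(\xi)\le d(b(\xi_{k+1}))\}$.
\end{enumerate}
Let $O=\{\varepsilon_k,\varepsilon_k^*\mid k\in\omega\}$ and $p_0=p$. Given $p_k\in M_{\omega k+1}$, extend it in $M_{j_k+1}$ to an $M_{j_k}$-generic condition, and then in $M_{j_k^*+1}$ to an $M_{j_k^*}$-generic condition. Add the point $\xi_k+1$ to obtain $p_{k+1}\in M_{\omega(k+1)+1}$. The condition $\{\delta\}\cup\bigcup_kp_k$ forces that $O\subseteq\dot E$ and that no $\xi_k$ is in the generic club.

It remains to see that $O$ is an obstruction for any club that omits all the $\xi_k$. For the walk kind this is Lemma \ref{obstruction}. For the others, fix $\beta>\delta$, and in the tree case write $e_\beta(\xi)=a(t_\beta\res\xi)$. Then $e_\beta\in V_0$ and
\[
F_\beta(\nu)=\{\beta\}\cup\{\xi\le\beta\mid e_\beta(\xi)\le n\},
\]
where $n=\nu$ for reals and $n=e_\beta(\nu)$ for trees. In both cases $n$ tends to infinity as $\nu$ tends to $\ell(\varepsilon_0)$. The function
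\[
g(m)=\max\{b(\xi)\mid\xi<\delta,\ e_\beta(\xi)\le e_\beta(b^{-1}(m))\}
\]
is in $V_0$. So there is $k_0$ such that $g(b(\xi_{k+1}))\le d(b(\xi_{k+1}))$ for $k\ge k_0$. For such $k$, every $\xi\in[\varepsilon_k,\xi_k)$ satisfies $e_\beta(\xi)>e_\beta(\xi_{k+1})$. If $n\ge e_\beta(\xi_{k_0})$, let $k\ge k_0$ be largest with $e_\beta(\xi_k)\le n$. Then $\min(F_\beta(\nu)\setminus\varepsilon_k)=\xi_k$.
\end{proof}

The following is Shelah's argument that $\omega$-proper forcing preserves club guessing.

\begin{lemma}\label{preserve}
If every club contains an obstruction for $C$, this remains true after any $\omega$-proper forcing.
\end{lemma}

\begin{proof}
Given a condition $p$ and a name $\dot E$ for a club, take a continuous $\in$-chain of length $\omega_1$ of models containing them and the forcing. Its club of heights contains an obstruction $O$. An extension of $p$ that is generic for the models with heights in $O$ forces $O\subseteq\dot E$.
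\end{proof}

\begin{proof}[Proof of Theorem \ref{MA}]
Over a model of \textsf{GCH}, take a countable support iteration of length $\omega_2$. Use $\mathbb{SC}$ cofinally often and Hechler forcing cofinally often. At the other stages use the c.c.c. forcings of size at most $\omega_1$, with the usual bookkeeping. By Theorem \ref{iteration}, the extension satisfies \textsf{MA} and $\mathfrak c=\omega_2$, and every operation appears (up to isomorphism, for trees) at an intermediate stage. Later a Hechler real is added, and still later an $\mathbb{SC}$-generic club $C$. By Proposition \ref{SC}, at that point every club contains an obstruction for $C$. The rest of the iteration is $\omega$-proper, so $C$ is not Ramsey in the final model, by Lemmas \ref{preserve} and \ref{obstruction}.
\end{proof}

\section{Amalgamating configurations}\label{configurations}

We turn to Theorem \ref{main}. In the extension there may be more than $\mathfrak c$ operations, so we cannot afford a coordinate for each of them. We will instead add generic sets of countable objects, called vertices, from which every operation can read off a homogeneous set. This section contains the combinatorial part of the argument.

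\begin{definition}
A \emph{vertex} $v$ is a hereditarily countable tuple consisting of a kind (walk, real or tree), a \emph{height} $|v|\in\LIM$, an ordinal $\mu_v<|v|$, and functions $x_v,F_v,y_v$. We write $\ell_v$ for the function $\ell$ of its kind. The domain of $x_v$ and $F_v$ is $\ell_v(|v|)$, and that of $y_v$ is $|v|$. We require:
\begin{enumerate}
\item Each $F_v(\nu)$ is a finite set of ordinals with maximum $|v|$.
\item For the real kind, $x_v\in2^\omega$. For the others, $x_v$ is an injection into $\omega$ and $x_v\res\eta\in y_v(\eta)$ for all $\eta<|v|$.
\item For the real and tree kinds, each $\xi\le|v|$ is in $F_v(\nu)$ for all but finitely many $\nu$.
\item For the walk kind, if $\varepsilon\in\LIM\cap|v|$, then $\varepsilon\in F_v(\varepsilon)$ and $F_v(\nu)\setminus\varepsilon=F_v(\varepsilon)$ for all sufficiently large $\nu<\varepsilon$.
\end{enumerate}
\end{definition}

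The set $y_v(\eta)$ plays the role of level $\eta$ of the underlying tree. For $\eta\le|v|$, let $v[\eta]$ be the triple formed by the kind of $v$, $\mu_v$ and $y_v\res\eta$. Write $\triangle(u,v)=\triangle(x_u,x_v)$, and
\[
u\sim_\varepsilon v\quad\text{if}\quad\mu_v<\varepsilon\le\min(|u|,|v|)\ \text{ and }\ u[\varepsilon]=v[\varepsilon].
\]

\begin{definition}
Let $A\subseteq\LIM$ be finite, and let $w$ be a finite set of vertices with heights in $A$. A \emph{demand} of $(A,w)$ is a pair $(\nu,v)$ with $v\in w$ such that one of the following holds:
\begin{enumerate}
\item[(D1)] There are $u\in w$ and $\varepsilon\in A$ with $u\sim_\varepsilon v$ and $\nu=\triangle(u,v)<\ell_v(\varepsilon)$.
\item[(D2)] $v$ is of the walk kind, $\nu\in A$ and $\mu_v<\nu<|v|$.
\end{enumerate}
We say that $A$ \emph{meets} a pair $(\nu,v)$ if
\[
\min(F_v(\nu)\setminus\varepsilon)\in A\quad\text{for all }\varepsilon\in A\cap(\nu,|v|].
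\]
The pair $(A,w)$ is a \emph{configuration} if $A$ meets all its demands.
\end{definition}

The demands are modelled on the completeness and crossing conditions of \cite{GT}, which come in turn from \cite[Lemma 5.4.4]{Walks}. Here no club is mentioned: the values are required to lie in $A$ itself. Note that a configuration remains one if $A$ is end-extended.

\begin{lemma}\label{close}
Let $(A,w)$ be a configuration, $v\in w$ and $\varepsilon\in A\cap(\mu_v,|v|]$. Then $A$ meets $(\nu,v)$ for all sufficiently large $\nu<\ell_v(\varepsilon)$.
\end{lemma}

\begin{proof}
For the real and tree kinds, $F_v(\nu)$ eventually contains $A\cap(|v|+1)$. For the walk kind, take $\nu$ above $A\cap\varepsilon$. If $\varepsilon=|v|$, we are done. Otherwise, eventually $F_v(\nu)\setminus\varepsilon=F_v(\varepsilon)$, this set contains $\varepsilon$, and $A$ meets the demand $(\varepsilon,v)$.
\end{proof}

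For $m\ge1$, call $B\subseteq\omega_1^m$ \emph{large} if $\exists^{\omega_1}\xi_0\cdots\exists^{\omega_1}\xi_{m-1}\,(\xi_0,\dots,\xi_{m-1})\in B$, and \emph{small} otherwise. By induction on $m$, a countable union of small sets is small. This notion takes the place of the game used in \cite{GT}.

\begin{lemma}\label{large}
Let $M$ be a model and let $B\in M$ be a subset of $\omega_1^m$. If $B$ contains an increasing tuple $\bar\beta$ whose terms lie in every club of $M$, then $B$ is large.
\end{lemma}

\begin{proof}
For a sequence $s$ of length at most $m$, let $B_s=\{t\mid s^\frown t\in B\}$. When $s$ has length $m$, regard $B_s$ as large if $s\in B$. If $s$ is shorter and $B_s$ is small, let $g(s)<\omega_1$ be above all $\xi$ for which $B_{s^\frown\xi}$ is large. We may take $g\in M$, so every term of $\bar\beta$ is closed under $g$. If $B$ were small, then by induction every $B_{\bar\beta\res l}$ would be small, contradicting $\bar\beta\in B$.
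\end{proof}

\begin{proposition}\label{amalgam}
Let $M$ be a model of height $\delta$, and let $\mathcal Z\in M$ be a set of configurations. Suppose that $(A,w)\in\mathcal Z$, $\delta\in A$, and $A\setminus\delta$ is contained in every club of $M$. Then there is $(A',w')\in\mathcal Z\cap M$ such that $(A\cup A',w\cup w')$ is a configuration.
\end{proposition}

\begin{proof}
Write $A\setminus\delta=\{\beta_0<\dots<\beta_{m-1}\}$, so $\beta_0=\delta$. Let $w=\{v_j\mid j<n\}$ and $A_0=A\cap(\delta+1)$.

\medskip\noindent\textbf{Thresholds.} Choose $n^*<\omega$, and $\eta_\varepsilon<\varepsilon$ for $\varepsilon\in A_0$. Let $\eta_\varepsilon(v)$ denote $n^*$ if $v$ is of the real kind, and $\eta_\varepsilon$ otherwise. By taking them large enough, we ensure that for all $\varepsilon\in A_0$ and all $u,v\in w$ of height at least $\varepsilon$:
\begin{enumerate}
\item[(a)] If $\mu_v<\varepsilon$, then $A$ meets $(\nu,v)$ whenever $\eta_\varepsilon(v)\le\nu<\ell_v(\varepsilon)$.
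\item[(b)] If $u[\eta_\varepsilon]=v[\eta_\varepsilon]$, then $u[\varepsilon]=v[\varepsilon]$.
\item[(c)] If $v[\eta_\varepsilon]\in M$, then $x_v\res\nu\in M$ for all $\nu<\ell_v(\varepsilon)$.
\end{enumerate}
Point (a) is Lemma \ref{close}, and (b) holds for large $\eta_\varepsilon$ since $\varepsilon$ is a limit. For (c), if $v[\eta]\notin M$ for some $\eta<\varepsilon$, take $\eta_\varepsilon\ge\eta$, so that $v[\eta_\varepsilon]\notin M$. If there is no such $\eta$, each countable set $y_v(\nu)$ with $\nu<\varepsilon$ is contained in $M$, and the conclusion of (c) holds. Let $P$ be the finite set of those objects $v[\eta_\varepsilon]$ and $x_v\res\eta_\varepsilon(v)$ that belong to $M$.

\medskip\noindent\textbf{Copies.} A \emph{copy} is a tuple $(A',v_0',\dots,v_{n-1}')$ such that $(A',\{v_j'\mid j<n\})\in\mathcal Z$, the set $A'$ is an end-extension of $A\cap\delta$ by points $\beta_0'<\dots<\beta_{m-1}'$ larger than $\eta_\delta$, and the following hold. Here $\varepsilon\mapsto\varepsilon'$ is the order isomorphism from $A$ to $A'$, and $\varepsilon$ ranges over $A_0\cap(|v_j|+1)$.
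\begin{enumerate}
\item[(d)] $v_j'$ has the kind of $v_j$, and $|v_j'|=|v_j|'$. If $v_j\sim_\varepsilon v_k$, then $v_j'\sim_{\varepsilon'}v_k'$.
\item[(e)] For $z\in P$, we have $v_j'[\eta_\varepsilon]=z$ if and only if $v_j[\eta_\varepsilon]=z$. Likewise, $x_{v_j'}\res\eta_\varepsilon(v_j)=z$ if and only if $x_{v_j}\res\eta_\varepsilon(v_j)=z$.
\item[(f)] If $\mu_{v_j}<\varepsilon$, then $A'$ meets $(\nu,v_j')$ whenever $\eta_\varepsilon(v_j)\le\nu<\ell_{v_j}(\varepsilon')$.
\end{enumerate}
This definition uses only finitely many parameters from $M$ and a finite amount of information about indices. So the set of copies is in $M$. Call a set of copies large if its set of tuples $(\beta_0',\dots,\beta_{m-1}')$ is large. Since $(A,v_0,\dots,v_{n-1})$ is a copy, Lemma \ref{large} shows that the set of all copies is large.

Say that $(j,k,\varepsilon)$ is \emph{relevant} if $\varepsilon\in A_0$, $v_j\sim_\varepsilon v_k$ and $v_k[\eta_\varepsilon]\in M$.

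\begin{claim}\label{constant}
Let $(j,k,\varepsilon)$ be relevant and $\ell=\ell_{v_k}(\varepsilon)$. Every large set of copies $\cB\in M$ has a large subset in $M$ on which either $\triangle(v_j',v_k)$ is a constant $\nu_{jk\varepsilon}<\ell$, or always $\triangle(v_j',v_k)\ge\ell$.
\end{claim}

For $\nu<\ell$, let $\cB_\nu$ consist of the copies in $\cB$ with $\triangle(v_j',v_k)=\nu$. By (c), $\cB_\nu\in M$. We may assume that all these sets are small. Then, for each $\nu\le\ell$, $x_{v_k}\res\nu$ is the unique function $z_\nu$ with domain $\nu$ such that $z_\nu\subseteq x_{v_j'}$ outside a small subset of $\cB$.

If $\ell<\delta$, this defines $z_\ell$ in $M$, and the copies with $z_\ell\subseteq x_{v_j'}$ give the second alternative. If $\ell=\delta$, then by elementarity such a $z_\nu$ exists for every $\nu<\omega_1$. These functions cohere, so their union is an injection of $\omega_1$ into $\omega$. This contradiction proves the claim.

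\medskip\noindent\textbf{Choosing the copy.} Apply the claim to each relevant triple in turn, obtaining a large $\cB\in M$. By elementarity, we can pick the tuple of a member of $\cB\cap M$ one term at a time, each term exceeding any prescribed ordinal below $\delta$. Do this so that:
\begin{enumerate}
\item[(g)] $\beta_0'$ is above $F_v(\nu)\cap\delta$ for every demand $(\nu,v)$ of $(A,w)$. It is also above $\{\nu_{jk\varepsilon}\}\cup(F_{v_k}(\nu_{jk\varepsilon})\cap\delta)$ whenever $\nu_{jk\varepsilon}$ is defined.
\item[(h)] $\beta_{l+1}'$ is above $F_v(\beta_l')\cap\delta$ for every $v\in w$ of the walk kind with $|v|\ge\delta$.
\end{enumerate}
Let $(A',w')$ be the resulting configuration, and put $A^*=A\cup A'$. We make two observations.
\begin{enumerate}
\item[(O1)] If $v\in w'$ and $A'$ meets $(\nu,v)$, then so does $A^*$. This is because $A^*$ end-extends $A'$.
\item[(O2)] Suppose that $v\in w$, $A$ meets $(\nu,v)$, and every $\beta_l'>\nu$ is above $F_v(\nu)\cap\delta$. Then $A^*$ meets $(\nu,v)$. Indeed, if $\nu<\beta_l'\le|v|$, then $\nu<\delta\le|v|$ and $\min(F_v(\nu)\setminus\beta_l')=\min(F_v(\nu)\setminus\delta)\in A$.
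\end{enumerate}
By (g), it follows that $A^*$ meets all the demands of $(A,w)$ and $(A',w')$. We now examine the demands of $(A^*,w\cup w')$. Those involving only vertices of $w'$ are demands of $(A',w')$, so three cases remain.

\medskip\noindent\textbf{Case 1:} (D2) for $v\in w$. The demand is new only if $\nu=\beta_l'$ for some $l$. Then $\mu_v<\delta\le|v|$ and $\eta_\delta<\nu<\delta$, so $A$ meets it by (a). By (h) and (O2), so does $A^*$.

\medskip\noindent\textbf{Case 2:} (D1) for $u,v\in w$. If $u\sim_{\beta_l'}v$, then both heights are at least $\delta$, and $u\sim_\delta v$ by (b). So no new demand arises.

\medskip\noindent\textbf{Case 3:} (D1) for $v_j'$ and $v_k$. Suppose $\gamma\in A^*$, $v_j'\sim_\gamma v_k$ and $\nu=\triangle(v_j',v_k)<\ell_{v_k}(\gamma)$. We must meet both $(\nu,v_j')$ and $(\nu,v_k)$. Since $\gamma\le|v_j'|$, we have $\gamma\in A'$. Let $\varepsilon=\gamma$ if $\gamma\in A$, and $\varepsilon=\delta$ otherwise. Then
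\[
\eta_\varepsilon<\gamma\le\varepsilon\le\min(|v_j|,|v_k|).
\]
The object $v_k[\eta_\varepsilon]=v_j'[\eta_\varepsilon]$ is in $M$, hence in $P$. By (e) it equals $v_j[\eta_\varepsilon]$, and by (b), $v_j\sim_\varepsilon v_k$. So $(j,k,\varepsilon)$ is relevant. As $\nu<\ell_{v_k}(\varepsilon)$, the first alternative of Claim \ref{constant} holds, and $\nu=\nu_{jk\varepsilon}$. Using (g) when $\varepsilon=\delta$, we get $\nu<\ell_{v_k}(\varepsilon')$.

Put $\eta=\eta_\varepsilon(v_k)$. If $\nu\ge\eta$, then $A$ meets $(\nu,v_k)$ by (a), and $A'$ meets $(\nu,v_j')$ by (f). Suppose $\nu<\eta$. By (c) and (e), $x_{v_j'}\res\eta=x_{v_j}\res\eta$ and $x_{v_k'}\res\eta=x_{v_k}\res\eta$. Therefore
\[
\nu=\triangle(v_j,v_k)=\triangle(v_j',v_k').
\]
Thus $(\nu,v_k)$ is a demand of $(A,w)$ and, by (d), $(\nu,v_j')$ is a demand of $(A',w')$. In either situation, (g), (O1) and (O2) show that $A^*$ meets both pairs.
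\end{proof}

\section{Forcing the property for all square-bracket operations}\label{forcing}

Assume \textsf{CH} and $2^{\omega_1}\le\kappa=\kappa^\omega$. We add $\kappa$ Cohen reals, followed by $\omega_2$ generic configurations. The side conditions are in the style of \cite{AM}. Since each stage has at most $\omega_1$ predecessors, two models of the same height that contain it agree below it. A similar observation is used by Asper\'o and Golshani \cite{AG}, who treat other consequences of \textsf{PFA} with a large regular continuum. We do not use their results.

\subsection*{The forcing}

Fix surjections $\pi_\xi:\omega_1\to\xi$ for $0<\xi<\omega_2$. From now on, all models in $V$ contain $\kappa$ and this sequence. We define $\PP_\gamma$ by recursion on $\gamma\le\omega_2$. A model is $\gamma$\emph{-big} if it contains $\gamma$ and $\PP_\gamma$. For $\xi<\omega_2$, let $\cX_\xi$ be the set of traces of $\xi$-big models.

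\begin{definition}
A $\gamma$\emph{-side condition} is a set $\cN$ of pairs $(\xi,N)$, with $\xi<\gamma$, such that:
\begin{enumerate}
\item Each $\cN(\xi)=\{N\mid(\xi,N)\in\cN\}$ is $\cX_\xi$-symmetric.
\item If $N\in\cN(\xi)$ and $\zeta\in N\cap\xi$, then $N\in\cN(\zeta)$.
\end{enumerate}
A trace $N$ is \emph{full} in $\cN$ if $N\in\cN(\xi)$ for all $\xi\in N\cap\gamma$.
\end{definition}

All the traces in $\cN$ belong to the finite set $\cN(0)$, and $\xi\in N$ whenever $N\in\cN(\xi)$. So $\cN$ is countable and belongs to $\mathsf H(\omega_2)$.

Fix a standard absolute coding of hereditarily countable sets by subsets of $\omega$. A \emph{countable $\PP_\xi$-name} is a countable set of pairs $(\check n,s)$ with $n\in\omega$ and $s\in\PP_\xi$. We regard it as a name for the set that it codes.

\begin{definition}
$\PP_\gamma$ consists of the triples $p=(c_p,\cN_p,w_p)$ such that:
\begin{enumerate}
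\item $c_p$ is a finite partial function from $\kappa$ to $2$.
\item $\cN_p$ is a $\gamma$-side condition. We put $A_p(\xi)=\{\delta_N\mid N\in\cN_p(\xi)\}$.
\item $w_p$ is a finite set of pairs $(\xi,\dot z)$, where $\xi<\gamma$ and $\dot z$ is a countable $\PP_\xi$-name. We put $w_p(\xi)=\{\dot z\mid(\xi,\dot z)\in w_p\}$.
\item For each $\xi<\gamma$, $p\res\xi$ is in $\PP_\xi$ and forces that $(A_p(\xi),w_p(\xi))$ is a configuration.
\end{enumerate}
Here $p\res\xi$ keeps $c_p$ and those pairs of $\cN_p$ and $w_p$ whose first entry is less than $\xi$. The order is coordinatewise reverse inclusion.
\end{definition}

If $p\in\PP_\gamma$ and $s\le p\res\xi$ is in $\PP_\xi$, the coordinatewise union of $s$ and $p$ is a condition. Thus $\PP_\xi$ is a regular suborder of $\PP_\gamma$. Note that $\PP_0$ adds $\kappa$ Cohen reals, that $\PP_{\omega_2}=\bigcup_{\xi<\omega_2}\PP_\xi$, and that by induction $|\PP_\gamma|=\kappa$. A $\gamma$-big model is $\xi$-big for each $\xi<\gamma$ that it contains.

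\begin{lemma}\label{glue}
Let $N$ be full in a $\gamma$-side condition $\cN$.
\begin{enumerate}
\item $\cN\cap N\in N$.
\item Let $\cM\in N$ be a $\gamma$-side condition containing $\cN\cap N$. Put $\cL(\xi)=\cN(\xi)\oplus_N\cM(\xi)$ for $\xi\in N\cap\gamma$, and $\cL(\xi)=\cN(\xi)$ for the other $\xi<\gamma$. Then $\cL$ is a $\gamma$-side condition containing $\cN\cup\cM$. The set of heights of $\cL(\xi)$ is the union of those of $\cN(\xi)$ and $\cM(\xi)$, and it end-extends the latter.
\end{enumerate}
\end{lemma}

\begin{proof}
For each of the finitely many $K\in\cN(0)\cap N$, the set $\{\xi\mid K\in\cN(\xi)\}$ is an initial segment of $K\cap\omega_2$, so it is in $N$. This gives the first point.

For the second, note that $\cM(\xi)$ is empty if $\xi\notin N$. By Lemma \ref{symmetric}, we only need to check the second clause in the definition of a side condition. Let $L=\Psi_{N,N'}(K)$, with $K\in\cM(\xi)$ and $N'\in\cN(\xi)$, and let $\zeta\in L\cap\xi$. Both $K$ and $L$ are in $\cX_\xi$, so
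\[
L\cap\xi=\pi_\xi[\delta_K]=K\cap\xi.
\]
Hence $\zeta$ belongs to $K$, $N$ and $N'$, and so all three are in $\cL(\zeta)$. By (S3), $L\in\cL(\zeta)$.
\end{proof}

We denote this $\cL$ by $\cN\oplus_N\cM$.

Names for clubs need not lie in $\mathsf H(\omega_2)$, but automorphisms will move them there. A permutation $\sigma$ of $\kappa$ acts recursively on conditions by
\[
\sigma p=(c_p\circ\sigma^{-1},\ \cN_p,\ \{(\xi,\sigma\dot z)\mid(\xi,\dot z)\in w_p\}),
\]
with the usual action on names. By induction on $\gamma$, this is an automorphism of $\PP_\gamma$. It does not change the side condition. Define the \emph{support} of $p$ recursively, as the union of $\mathsf{dom}(c_p)$ and the supports of all conditions occurring in the names of $w_p$. It is a countable subset of $\kappa$, and the support of $\sigma p$ is its image under $\sigma$. Again by induction, a condition whose support is contained in $\omega_1$ belongs to $\mathsf H(\omega_2)$.

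\subsection*{Properness and the chain condition}

\begin{proposition}\label{proper}
The following hold for every $\gamma\le\omega_2$:
\begin{enumerate}
\item Let $\alpha<\gamma$, let $M$ be $\alpha$-big, and let $\dot D\in M$ be a $\PP_\alpha$-name for a club. If $q\in\PP_\gamma$ and $\overline M\in\cN_q(\alpha)$, then $q\res\alpha$ forces $A_q(\alpha)\setminus\delta_M\subseteq\dot D$.
\item If $M$ is $\gamma$-big, $q\in\PP_\gamma$ and $\overline M$ is full in $\cN_q$, then $q$ is $(M,\PP_\gamma)$-generic.
\item $\PP_\gamma$ is proper and $\omega_2$-c.c.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on $\gamma$. Since $\PP_0$ is c.c.c., we may assume $\gamma>0$.

\medskip\noindent(1) As $\PP_\alpha$ is $\omega_2$-c.c., we may take $\dot D$ to be a nice name of size $\omega_1$. There is a permutation $\sigma\in M$ that sends the supports of all its conditions into $\omega_1$. Then $\sigma\dot D\in\overline M$.

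Let $\varepsilon\in A_q(\alpha)\setminus\delta_M$. By (S2), there is $N'\in\cN_q(\alpha)$ of height $\varepsilon$ with $\overline M\subseteq N'$. It is the trace of an $\alpha$-big model $M'$, and it is full in the side condition of $\sigma(q\res\alpha)$. By induction, $\sigma(q\res\alpha)$ is $(M',\PP_\alpha)$-generic. Since $\sigma\dot D\in M'$, this condition forces $\varepsilon\in\sigma\dot D$. Applying $\sigma^{-1}$, we see that $q\res\alpha$ forces $\varepsilon\in\dot D$.

\medskip\noindent(2) Let $N=\overline M$ and let $\mathcal D\in M$ be open dense. Since $N$ remains full in every extension of $q$, it suffices to assume $q\in\mathcal D$ and find $r\in\mathcal D\cap M$ compatible with $q$. Let $\alpha$ be the largest $\xi\in M\cap\gamma$ with $w_q(\xi)\ne\emptyset$, or $0$ if there is none.

Let $G\subseteq\PP_\alpha$ be generic with $q\res\alpha\in G$. By induction, $M[G]$ is a model in $V[G]$ and $M[G]\cap V=M$. By Lemma \ref{glue}, the set
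\[
\mathcal D'=\{r\in\mathcal D\mid r\res\alpha\in G,\ \cN_q\cap N\subseteq\cN_r\}
\]
is in $M[G]$, and it contains $q$. Let $\mathcal Z\in M[G]$ be the set of the configurations $(A_r(\alpha),w_r(\alpha))$, evaluated by $G$, for $r\in\mathcal D'$. We have $\delta_M\in A_q(\alpha)$, and by (1), $A_q(\alpha)\setminus\delta_M$ is contained in every club of $M[G]$. Proposition \ref{amalgam} and elementarity give $r\in\mathcal D'\cap M$ such that
\[
(A_q(\alpha)\cup A_r(\alpha),\ w_q(\alpha)\cup w_r(\alpha))
\]
evaluates to a configuration. Choose $s\in G$, below $q\res\alpha$ and $r\res\alpha$, that forces this.

Back in $V$, let $\cL=\cN_q\oplus_N\cN_r$ and
\[
t=(c_s,\ \cN_s\cup\cL,\ w_s\cup w_q\cup w_r).
\]
For $\xi<\alpha$ we have $\cL(\xi)\subseteq\cN_s(\xi)$, by (S3). Thus $\cN_s\cup\cL$ is a side condition and $t\res\alpha=s$. We check the last clause in the definition of $\PP_\gamma$ by induction on $\xi\ge\alpha$.

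At $\xi=\alpha$ it holds by the choice of $s$. If $\xi>\alpha$ is not in $M$, then $A_t(\xi)=A_q(\xi)$ and $w_t(\xi)=w_q(\xi)$. If $\xi>\alpha$ is in $M$, then $w_t(\xi)=w_r(\xi)$ and $A_t(\xi)$ end-extends $A_r(\xi)$. In both cases the clause holds because $t\res\xi$ extends $q\res\xi$ and $r\res\xi$. So $t$ is a common extension of $q$ and $r$.

\medskip\noindent(3) For a $\gamma$-big $M$, let $\cN^M=\{(\xi,\overline M)\mid\xi\in M\cap\gamma\}$. If $p\in\PP_\gamma\cap M$, then $(c_p,\cN_p\cup\cN^M,w_p)$ is a condition, since each $A_p(\xi)$ has only been end-extended. It is generic by (2), so $\PP_\gamma$ is proper.

Suppose $\mathcal A$ is a maximal antichain of size at least $\omega_2$. For $k<\omega_2$, choose $p_k\in\mathcal A\setminus\bigcup_{j<k}M_j$ and a $\gamma$-big model $M_k$ containing $p_k$ and $\mathcal A$. By \textsf{CH}, we may assume that the traces $N_k$ form a $\Delta$-system. Enumerate each $N_k$ in type $\omega$, and equip it with $\in$ and the binary relation $\{(\xi,K)\mid\xi<\gamma,\ K\in\cX_\xi\}$. There are only $\omega_1$ possibilities for the resulting structure on $\omega$ and the positions of the elements of the root. So for some $j<k$ there is an isomorphism between $N_j$ and $N_k$ that fixes their intersection.

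It follows that $\cN=\cN^{M_j}\cup\cN^{M_k}$ is a side condition. By Lemma \ref{glue},
\[
q=(c_{p_k},\ \cN\oplus_{N_k}\cN_{p_k},\ w_{p_k})
\]
is a condition below $p_k$, as once more the sets of heights have only been end-extended. By (2), $q$ is $M_j$-generic. Hence $p_k$ is compatible with a member of $\mathcal A\cap M_j$, which is impossible.
\end{proof}

\subsection*{The extension}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\PP=\PP_{\omega_2}$. It is proper and $\omega_2$-c.c. By properness, every subset of $\omega$ in the extension is the evaluation of a countable name, and there are $\kappa^\omega=\kappa$ such names. Since $\PP_0$ adds $\kappa$ reals, $\PP$ forces $\mathfrak c=\kappa$.

Take a condition $p$, and names for a club $C$ and an operation (including a choice of nodes, for trees). These objects are coded by subsets of $\omega_1$. By the chain condition, after extending $p$ we may assume that they are $\PP_\xi$-names for some $\xi<\omega_2$. Choose $\mu<\omega_1$ above $A_p(\xi)$.

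In the extension by $\PP_\xi$, define a vertex $v_\beta$ for each limit $\beta>\mu$. It has the kind of the operation, height $\beta$, ordinal $\mu$, and the functions $x_\beta,F_\beta$ of Section \ref{operations}. Its last function is $y\res\beta$, where $y(\eta)=\emptyset$ for the real kind and $y(\eta)=\{x_\alpha\res\eta\mid\alpha\ge\eta\}$ for the others. These are vertices (for walks, by Proposition \ref{walks}), and $v_\alpha\sim_\alpha v_\beta$ whenever $\alpha<\beta$.

Let $\dot W$ name the set of all $\beta$ such that $v_\beta$ is the evaluation of a member of $w_r(\xi)$, for some $r$ in the generic filter. Take an $\omega_2$-big model $M$ containing all of the above, and let $\delta=\delta_M$. Put $q=(c_p,\cN_p\cup\cN^M,w_p)$. As $\PP_\xi$ is proper, there are $s\le q\res\xi$ and a countable $\PP_\xi$-name $\dot z$ that $s$ forces to code $v_\delta$. Let $q^*$ be the union of $s$ and $q$, with $(\xi,\dot z)$ added to the last coordinate.

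We have $A_q(\xi)=A_p(\xi)\cup\{\delta\}$ and $A_p(\xi)\subseteq\mu$, so the new vertex creates no demands. Hence $q^*$ is a condition. It is $(M,\PP)$-generic and forces $\delta\in\dot W$. Therefore it forces that $\dot W$ is stationary.

Let $G$ be generic with $q^*\in G$, and let $\alpha<\beta$ be in $W\setminus\delta$. Some $r\le q^*$ in $G$ has at stage $\xi$ a configuration $(A,w)$ with $v_\alpha,v_\beta\in w$. In particular, $\alpha\in A$. Let $\nu=\triangle(x_\alpha,x_\beta)$. If $\nu<\ell(\alpha)$, then $(\nu,v_\beta)$ is a demand, and so
\[
[\alpha\beta]=\min(F_\beta(\nu)\setminus\alpha)\in A.
\]
Otherwise $x_\alpha\subseteq x_\beta$, and $[\alpha\beta]=\alpha\in A$. By the first point of Proposition \ref{proper}, $A\setminus\delta\subseteq C$. Thus all the values on $W\setminus\delta$ lie in $C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{range}]
By Theorem \ref{CH} and K\"onig's theorem, each of (2) and (3) implies (1). Assume (1). Then $2^{\omega_1}\le\kappa=\kappa^\omega$, and Theorem \ref{main} gives (2).

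For (3) we use the model of Guzm\'an and Todorcevic. They prove in \cite{GT} that \None\ is forced by Asper\'o's product \cite{Aspero} of $\kappa\ge\omega_2$ copies of Baumgartner's club forcing. Their assumption $\kappa^{\omega_1}=\kappa$ is used only to compute the continuum. The product is proper, $\omega_2$-c.c. and of size $\kappa$, so it forces $\mathfrak c\le\kappa^\omega=\kappa$. Each factor adds a new real over the extension by the others, so it forces $\mathfrak c=\kappa$.
\end{proof}

\section{Open questions}

Under \textsf{CH} we found operations of the real and tree kinds without the Ramsey club property. For the walk kind we used club guessing.

\begin{problem}
Does \textsf{CH} imply that some operation induced by a \textsf{C}-sequence fails to have the Ramsey club property?
\end{problem}

The model of Theorem \ref{MA} has $\mathfrak c=\omega_2$, as does any model of \textsf{PFA}. We do not obtain Martin's Axiom in Theorem \ref{main}.

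\begin{problem}
Is either of \All\ and \None\ consistent with \textsf{MA} and $\mathfrak c>\omega_2$?
\end{problem}

By Corollary \ref{plus}, a model of \None\ and \textsf{MA} cannot be a c.c.c. extension of a model of \textsf{CH}.

\end{document}
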